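\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\1}{\mathbf 1}
\newcommand{\T}{\mathcal T}
\newcommand{\Po}{\overline P}
\newcommand{\dd}{\mathrm d}
\newcommand{\eqd}{\overset{\mathcal D}{=}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{cor}{Corollary}
\theoremstyle{definition}
\newtheorem{df}{Definition}
\newtheorem{rk}{Remark}
\newtheorem{ex}{Example}

\title{The monomer-dimer model on sparse random graphs down to zero activity. The entropy of maximum matchings.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We extend the solution of the monomer-dimer model on sparse random graphs to zero monomer activity, where the model is the uniform measure on maximum matchings. For the Erd\H{o}s-R\'enyi graph of any average degree, and for random graphs with any degree distribution of finite mean, the entropy per vertex converges almost surely and uniformly in the activity $x\in[0,\infty)$. We compute its value at $x=0$, the exponential growth rate of the number of maximum matchings, and so prove a prediction of Zdeborov\'a and M\'ezard. The convergence follows from a deterministic theorem on graphs whose subgraphs with small components are nearly forests. Local convergence alone is not enough.
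\end{abstract}

\section{Introduction}
A matching of a finite graph is a set of disjoint edges, the dimers; the vertices it leaves uncovered are the monomers. The monomer-dimer model with activity $x>0$ weights each matching by a factor $x$ per monomer. As $x\to0$ it becomes the uniform measure on the matchings of maximum size, and its entropy becomes the logarithm of their number.

Heilmann and Lieb \cite{HL} showed that there is no phase transition at $x>0$. Alberici and Contucci \cite{AC} computed the limiting monomer density $\varepsilon(x)$ and pressure $p(x)$, hence the entropy $s(x)=p(x)-\varepsilon(x)\log x$, for every $x>0$, on sparse graphs converging locally to a Galton-Watson tree whose degree distribution has finite second moment. The point $x=0$ is of a different nature. Zeros of the partition function can accumulate there, and the limits $x\to0$ and $n\to\infty$ of the entropy need not commute.

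In this paper we solve the model on the whole range $x\in[0,\infty)$. The graphs we treat are those in which every subgraph with components of size $o(n)$ is a forest up to $o(n)$ vertices; we call them mesoscopically tree-like. They include the Erd\H{o}s-R\'enyi graph and the uniform graph with prescribed degrees, for which only a finite mean is required. We prove that on these graphs the two limits commute, and we obtain the growth rate of the number of matchings of every feasible size. Some hypothesis beyond those of \cite{AC} is necessary (example \ref{ex:layers}).

For the Erd\H{o}s-R\'enyi graph with average degree $c>0$ the result reads as follows. Almost surely the number of maximum matchings is $e^{n\,s(0)+o(n)}$, where
\begin{equation}\label{eq:ER}
s(0)=-\E[X\log X]+c\,\E[\psi(XX');\,X'<\infty]+\frac c2\,(t_+-t_-)^2\,\E[\psi(\gamma_1\gamma_2)]\,.
\end{equation}
Here $t_-\le t_+$ are the extreme solutions of $t=\exp(-ce^{-ct})$, and
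\begin{equation}\label{eq:psi}
\psi(y):=-q\log q+(1-q)\log(1-q)\qquad\text{with}\quad q=\omega(y):=\frac y{1+y}\,.
\end{equation}
The variables $X,X'$ are independent, and their laws are obtained by iterating
\begin{equation}\label{eq:ER1}
X'\eqd\frac1{\sum_{i=1}^KX_i}\,,\qquad X\eqd\frac1{1+\sum_{i=1}^KX'_i}\,,\qquad K\sim\mathrm{Poisson}(c)\,,
\end{equation}
from $X\equiv1$. The last term of (\ref{eq:ER}) is present only for $c>e$. In it $\gamma_1,\gamma_2$ are independent copies of the unique solution in $(0,\infty)$ of
\begin{equation}\label{eq:ER2}
\gamma\eqd\frac1{\sum_{i=1}^{\widetilde K}\gamma_i}\,,\qquad \widetilde K\sim\mathrm{Poisson}\big(c(t_+-t_-)\big)\text{ conditioned to be positive.}
\end{equation}

The proof compares a matching $M$ of nearly maximum size with a nearest maximum matching $N$. The two may differ in a linear number of edges. We show that almost all of these edges lie in a forest which depends only on $N$, so that $M$ can be recovered from $N$ with $o(n)$ bits. The forest comes from a decomposition into expanders of the digraph of $N$-alternating walks. Odd cycles are handled through Edmonds' description of the perfect matching polytope \cite{E}.

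The equality between the growth rate of the number of maximum matchings and $\lim_{x\to0}s(x)$ was predicted with the cavity method by Zdeborov\'a and M\'ezard \cite{ZM}, and equations (\ref{eq:ER1}), (\ref{eq:ER2}) are theirs. They express the limit through logarithms of the fields, whereas we use bounded functions. For a general degree distribution we find one term for each gap of an explicit compact set $\Lambda$; their ansatz corresponds to $|\Lambda|\le2$. The \emph{size} of a maximum matching was found by Karp and Sipser \cite{KS} and by Bordenave, Lelarge and Salez \cite{BLS}. Salez \cite{S} proved convergence at $x>0$ with no second moment assumption. We use these results and claim no novelty for them.

Convergence of the entropy at $x=0$ was known in more special settings. These include random regular graphs (see \cite{BM}), regular bipartite graphs of large girth \cite{ACFK}, vertex-transitive bipartite graphs \cite{C}, random lifts of a bipartite graph \cite{L} and finite trees \cite{M}. Ab\'ert, Csikv\'ari, Frenkel and Kun \cite{ACFK} showed that it fails for general locally convergent sequences. Nearly perfect and perfect matchings are compared through short augmenting paths in expanders in \cite{GK,ENO}; see also \cite{Sh} for the assignment problem. We assume no expansion, regularity or bipartiteness, and no perfect matching need exist. Our hypothesis is modelled on the observation of Janson and Thomason \cite{JT} about the fragmentation of sparse random graphs.

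Section 2 contains the definitions and the known results that we need. Section 3 computes $\lim_{x\to0}s(x)$ on a Galton-Watson tree (theorem \ref{thm:tree}). Section 4, which is independent of section 3, proves the main convergence result (theorem \ref{thm:main}). Section 5 applies both to random graphs. The Appendix contains two standard lemmata on directed expanders.

\section{Definitions and general properties}
Graphs are simple. For a finite graph $G=(V,E)$ let $m_k(G)$ be the number of matchings with $k$ edges, and $\nu(G)$ the largest size of a matching.

\begin{df}
For $x>0$ let $Z_G(x):=\sum_km_k(G)\,x^{|V|-2k}$, and give a matching $M$ the probability $\mu_{G,x}(M):=x^{|V|-2|M|}/Z_G(x)$. Let $\mu_{G,0}$ be the uniform measure on maximum matchings. The \emph{pressure} per vertex is $p_G(x):=|V|^{-1}\log Z_G(x)$. For $x\ge0$ the \emph{monomer density} $\varepsilon_G(x)$ is the expected fraction of uncovered vertices, and the \emph{entropy} $s_G(x)$ is the Shannon entropy of $\mu_{G,x}$ divided by $|V|$.
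\end{df}

Thus $\varepsilon_G=x\,p_G'$ and $s_G=p_G-\varepsilon_G\log x$ for $x>0$, while
\[ s_G(0)=\frac1{|V|}\,\log m_{\nu(G)}(G)\,.\]
The function $p_G$ is convex in $\log x$. Sequences $G_n=(V_n,E_n)$ always satisfy $|V_n|\to\infty$, and to lighten the notation we write $n$ for $|V_n|$. They are deterministic until section 5.

\begin{df}
$(G_n)$ \emph{converges locally} to a random, locally finite, rooted tree $\T$ if for every $r$ the ball of radius $r$ around a uniform vertex of $G_n$ converges in law to the ball of radius $r$ around the root of $\T$.

Let $P$ be a distribution on $\{0,1,2,\dots\}$ with mean $\Po\in(0,\infty)$, and let $\rho_k:=(k+1)P_{k+1}/\Po$. In the \emph{unimodular Galton-Watson tree} $\T(P,\rho)$ the root has offspring law $P$ and all other vertices have offspring law $\rho$.
\end{df}

Throughout, $\Delta\sim P$ and $K\sim\rho$. In distributional equations subscripts denote independent copies, independent of $\Delta$ and $K$. We set $1/0=\infty$ and $1/\infty=0$. For $t\in[0,1]$ define
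\begin{gather*}
\phi(t):=\E[t^\Delta]\,,\qquad \theta(t):=\E[(1-t)^K]=\phi'(1-t)/\Po\,,\\
F(t):=\phi(1-t)+\phi(1-\theta(t))+\Po\,t\,\theta(t)-1\,.
\end{gather*}

\begin{prop}[{\cite[theorems 3, 4]{S}, \cite[theorem 2]{BLS}}]\label{prop:known}
Let $(G_n)$ converge locally to a random tree $\T$, with $|E_n|=O(n)$.
\begin{itemize}
\item[i.] There is a continuous non-decreasing function $\varepsilon$ on $[0,\infty)$, depending only on the law of $\T$, such that $\varepsilon_{G_n}(x)\to\varepsilon(x)$ for all $x\ge0$. For $x>0$,
\[p_{G_n}(x)\to p(x):=\log x+\int_x^\infty\frac{1-\varepsilon(y)}y\,\dd y<\infty\,.\]
\item[ii.] Let $\T=\T(P,\rho)$ and $x>0$. On a Galton-Watson tree with offspring law $\rho$ run the recursion $X=x^2/(x^2+\sum_{i=1}^KX_i)$, starting from values in $[0,1]$ at depth $r$. As $r\to\infty$ the value at the root converges a.s. to a limit $X(x)$ which does not depend on the starting values. Moreover
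\[\varepsilon(x)=\E[Y(x)]\,,\qquad Y(x):=\frac{x^2}{x^2+\sum_{i=1}^\Delta X_i(x)}\,.\]
\item[iii.] If $\T=\T(P,\rho)$, then $\varepsilon(0)=\max_{[0,1]}F$.
\end{itemize}
\end{prop}

In this setting put $\alpha_*:=(1-\varepsilon(0))/2=\lim\nu(G_n)/n$, and for $\alpha\in[0,\alpha_*]$, $x\ge0$,
\[\Sigma(\alpha):=\inf_{y>0}\big\{p(y)-(1-2\alpha)\log y\big\}\,,\qquad s(x):=\Sigma\Big(\frac{1-\varepsilon(x)}2\Big)\,.\]

\begin{lem}\label{lem:legendre}
\begin{itemize}
\item[i.] $\Sigma$ is continuous on $[0,\alpha_*]$ and $s$ is continuous on $[0,\infty)$. For $x>0$ one has $s(x)=p(x)-\varepsilon(x)\log x$, and $s(x)\to0$ as $x\to\infty$.
\item[ii.] If $k_n/n\to\alpha\in[0,\alpha_*)$, then $n^{-1}\log m_{k_n}(G_n)\to\Sigma(\alpha)$.
\end{itemize}
\end{lem}

\begin{proof}
$[\mathbf i]$ Since $Z_G(x)\ge x^{|V|-2k}$ for $k\le\nu(G)$, we have $\Sigma\ge0$. A finite, concave, upper semicontinuous function on a compact interval is continuous. By convexity the infimum defining $s(x)$, $x>0$, is attained at $y=x$. Finally $\varepsilon(x)\to1$ as $x\to\infty$, and $\Sigma(0)=0$.

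$[\mathbf{ii}]$ For $\alpha=0$ use $1\le m_{k_n}\le\binom{|E_n|}{k_n}=e^{o(n)}$. Let $\alpha>0$. The polynomial $\sum_jm_jz^j$ has only real zeros \cite{HL}, so $(m_j)$ is log-concave. Hence for a suitable $x>0$ the term of index $k_n$ is the largest one in $Z_{G_n}(x)$. It follows that
\[\frac1n\log m_{k_n}=\inf_{t\in\R}\Big\{p_{G_n}(e^t)-\Big(1-\frac{2k_n}n\Big)t\Big\}+O\Big(\frac{\log n}n\Big)\,.\]
These convex functions of $t$ converge pointwise. Their limit tends to $+\infty$ as $t\to\pm\infty$, because $0<\alpha<\alpha_*$. So the infima converge.
\end{proof}

The case $\alpha=\alpha_*$, which the lemma leaves out, is the subject of the rest of the paper.

\section{Zero activity on a Galton-Watson tree}
In this section $\T=\T(P,\rho)$. The field $h(x):=X(x)/x$ satisfies
\begin{equation}\label{eq:h}
h\eqd\frac1{x+\sum_{i=1}^Kh_i}\,.
\end{equation}
Two steps of the recursion for $X$ give the map $(X_{ij})\mapsto(1+\sum_i(x^2+\sum_jX_{ij})^{-1})^{-1}$, which makes sense also at $x=0$. Its iterates started from $1$ decrease with the depth, and they are continuous and non-decreasing in $x\ge0$. As in \cite{BLS}, let $X(0)$ be their limit at $x=0$. Exchanging two infima shows that $X(x)\downarrow X(0)$ as $x\downarrow0$. For $x\ge0$ set
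\[X'(x):=\frac1{x^2+\sum_{i=1}^KX_i(x)}\,,\qquad Y(x)=\frac1{1+\sum_{i=1}^\Delta X'_i(x)}\,,\]
the first sum being over the children of the root. Then, as $x\downarrow0$,
\begin{equation}\label{eq:mono}
x\,h(x)=X(x)\downarrow X(0)\,,\qquad h(x)/x=X'(x)\uparrow X'(0)\,,\qquad Y(x)\downarrow Y(0)\,.
\end{equation}

Write $S:=x+\sum_{i=1}^\Delta h_i$ and $q:=\omega(h_1h_2)$, with $\omega$ as in (\ref{eq:psi}). Let $A_i$ be i.i.d. random elements, each including the corresponding $h_i$. The relation $kP_k=\Po\rho_{k-1}$ and (\ref{eq:h}) give, whenever the left side converges absolutely,
\begin{equation}\label{eq:bias}
\E\Big[\sum_{i=1}^\Delta\frac{h_i}S\,g(A_i,S)\Big]=\Po\;\E\big[q\,g(A_1,\,h_1+1/h_2)\big]\,.
\end{equation}
In particular $1-\varepsilon(x)=\Po\,\E[q]$. Note that $\psi$ is continuous on $[0,\infty]$, with $\psi(0)=\psi(\infty)=0$.

The first formula of the next lemma is theorem 3 of \cite{AC}. We repeat their argument to show that it needs no second moment.

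\begin{lem}\label{lem:bethe}
For every $x>0$
\[p(x)=\E[\log S]-\frac\Po2\,\E[\log(1+h_1h_2)]\,,\qquad s(x)=-\E[Y\log Y]+\frac\Po2\,\E[\psi(h_1h_2)]\,.\]
\end{lem}

\begin{proof}
Call $\widetilde p$ the right side of the first formula. By the monotonicity in (\ref{eq:mono}), $h$ is locally Lipschitz and $\dot h:=x\,\dd h/\dd x$ satisfies $|\dot h|\le h$. So $\widetilde p$ is locally Lipschitz, and by (\ref{eq:bias}), for almost every $x$,
\[x\,\widetilde p\,'(x)=\E\Big[\frac{x+\sum_{i=1}^\Delta\dot h_i}S\Big]-\Po\,\E\Big[q\,\frac{\dot h_1}{h_1}\Big]=\E\Big[\frac xS\Big]=\varepsilon(x)\,.\]
Since $h\le1/x$, we have $\widetilde p(x)-\log x\to0$ as $x\to\infty$. Hence $\widetilde p=p$.

As $Y=x/S$, we have $\E[Y\log S]=\varepsilon\log x-\E[Y\log Y]$. By (\ref{eq:bias}) and the symmetry between $h_1$ and $h_2$,
\[\E[(1-Y)\log S]=\Po\,\E[q\log(h_1+1/h_2)]=-\frac\Po2\,\E\big[q\log\big(q(1-q)\big)\big]\,.\]
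Add these two identities and use $-\log(1+h_1h_2)=\log(1-q)$.
\end{proof}

As $x\to0$ the field $h(x)$ takes values of order $1/x$, of order $x$, and possibly of many intermediate orders. These are described by the following set.

\begin{df}
Let $\Lambda:=\{t\in[0,1]\,:\,\theta(\theta(t))=t,\ F(t)=\max F\}$. This set is compact and $\theta(\Lambda)=\Lambda$. A \emph{gap} is a bounded component of $\R\smallsetminus\Lambda$. For random variables $A,B$ with values in $[0,\infty]$ put
\[\Psi(A,B):=\E[\,\psi(AB)\,;\ 0<A<\infty,\ 0<B<\infty\,]\,,\]
computed with independent copies of $A$ and $B$.
\end{df}

\begin{thm}\label{thm:tree}
Suppose that $\Po<\infty$ and that $P$ charges some degree $\ge3$. For every gap $I=(a,b)$ the system
\begin{equation}\label{eq:pair}
\gamma\eqd\frac1{\sum_{i=1}^K\gamma'_i}\,,\qquad\gamma'\eqd\frac1{\sum_{i=1}^K\gamma_i}
\end{equation}
has a solution $(\gamma_I,\gamma'_I)$ in $[0,\infty]$ with $\Prob(\gamma_I=\infty)=a$ and $\Prob(\gamma_I>0)=b$. The pair of laws is unique up to the rescaling $(\lambda\gamma,\gamma'/\lambda)$, $\lambda>0$. Moreover
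\begin{equation}\label{eq:s0}
s(0)=-\E[Y(0)\log Y(0)]+\Po\;\Psi\big(X(0),X'(0)\big)+\frac\Po2\sum_{I\text{ gap}}\Psi(\gamma_I,\gamma'_I)\,.
\end{equation}
\end{thm}

The proof is split into three lemmata. Fix $d\ge2$ with $\rho_d>0$, and note that $\theta$ is strictly decreasing.

We shall twice couple solutions of two recursions so that they solve the recursions \emph{jointly}, that is, with the same offspring number and i.i.d. pairs as inputs. Such couplings exist by the Schauder-Tychonoff theorem: the couplings of given marginals form a compact convex set, on which the joint recursion acts continuously.

The first lemma adapts an argument of \cite{S}, which computes the occupation of an edge from each of its two ends.

\begin{lem}\label{lem:unique}
The uniqueness statement of theorem \ref{thm:tree} holds.
\end{lem}

\begin{proof}
By (\ref{eq:pair}), $\Prob(\gamma'=\infty)=\theta(b)<\theta(a)=\Prob(\gamma'>0)$. Condition $\gamma$ and $\gamma'$ to lie in $(0,\infty)$. An output lies in $(0,\infty)$ exactly when no input is infinite and some input is non-zero. So the conditioned variables satisfy
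\[\gamma\eqd 1\Big/\sum_{i=1}^{\widetilde K}\gamma'_i\,,\qquad\gamma'\eqd 1\Big/\sum_{i=1}^{\widetilde K'}\gamma_i\,,\]
where $\widetilde K,\widetilde K'\ge1$ have laws that depend only on $I$ and charge $d$.

Take a second solution $(\hat\gamma,\hat\gamma')$ of this system. Couple $\gamma$ with $\hat\gamma$, and $\gamma'$ with $\hat\gamma'$, so that they solve it jointly. Take the two pairs independent, and let $u:=\max(\gamma,\hat\gamma)$, $u':=\min(\gamma',\hat\gamma')$. Generating the primed pair from its inputs,
\begin{equation}\label{eq:maxmin}
u'=\frac1{\max(\sum_i\gamma_i,\sum_i\hat\gamma_i)}\ \ge\ \frac1{\sum_iu_i}\,.
\end{equation}
Hence, by exchangeability,
\[\E[\omega(uu')]\ \ge\ \E\Big[\frac{u}{u+\sum_{i=1}^{\widetilde K'}u_i}\Big]=\E\Big[\frac1{\widetilde K'+1}\Big]=\E[\omega(\gamma\gamma')]\,.\]
Generating instead the unprimed pair gives $u\le1/\sum_iu'_i$, and so $\E[\omega(uu')]\le\E[1/(\widetilde K+1)]=\E[\omega(\gamma\gamma')]$. Therefore (\ref{eq:maxmin}) is a.s. an equality. Since $\Prob(\widetilde K'\ge2)>0$, the difference $\gamma-\hat\gamma$ cannot take both signs with positive probability. The same argument applies to $(\lambda\hat\gamma,\hat\gamma'/\lambda)$, with the same coupling, for every $\lambda>0$. Thus $\gamma/\hat\gamma$ is a.s. constant.
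\end{proof}

Call \emph{scale} a pair of sequences $x_m\to0$ and $\tau_m\ge x_m$ such that $x_m\tau_m\to0$ and, in law on $[0,\infty]$,
\[h(x_m)/\tau_m\to\gamma\,,\qquad\tau_m\,h(x_m)\to\gamma'\,.\]
For a scale write $a:=\Prob(\gamma=\infty)$, $b:=\Prob(\gamma>0)$, and define $a',b'$ in the same way from $\gamma'$.

Represent $h(x)$ as $Q_x(U)$, with $U$ uniform on $(0,1)$ and $Q_x$ non-increasing. For almost every $u$, the ratio $Q_{x_m}(u)/\tau_m$ converges to the corresponding quantile of $\gamma$. This quantile is infinite for $u<a$, finite and positive for $a<u<b$, and zero for $u>b$. The same holds for $\tau_mQ_{x_m}(u)$ and $a',b'$.

\begin{lem}\label{lem:scale1}
For every scale, $a\in\Lambda$ and $b'=\theta(a)$.
\end{lem}

\begin{proof}
We omit the index $m$. By (\ref{eq:h}),
\begin{equation}\label{eq:rescaled}
\frac h\tau\eqd\frac1{x\tau+\sum_{i=1}^K\tau h_i}\,,\qquad\tau h\eqd\frac1{x/\tau+\sum_{i=1}^Kh_i/\tau}\,.
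\end{equation}
Since $x\tau\to0$ and $x/\tau\le1$, in the limit $a=\theta(b')$ and $b'=\theta(a)$.

Let $h_i=Q_x(U_i)$. The quantity $\sum_{i\le\Delta}h_i\1(U_i<a)/S$ tends to $1$ if some $U_i<a$, and it vanishes otherwise. The same is true with $b'$ in place of $a$. By (\ref{eq:bias}),
\[\Po\,\E[q;\,U_1<a]\to1-\phi(1-a)\,,\qquad\Po\,\E[q;\,U_2<b']\to1-\phi(1-b')\,.\]
Furthermore $q\to1$ on $\{U_1<a,\,U_2<b'\}$ and $q\to0$ on $\{U_1>a,\,U_2>b'\}$. By inclusion-exclusion,
\[1-\varepsilon(0)=\lim\Po\,\E[q]=2-\phi(1-a)-\phi(1-b')-\Po\,a\,b'=1-F(a)\,.\]
Now use proposition \ref{prop:known}.iii.
\end{proof}

\begin{lem}\label{lem:scale2}
For every scale, no $t\in\Lambda$ satisfies both $t>a$ and $\theta(t)>a'$.
\end{lem}

\begin{proof}
Let $t\in\Lambda$. Bernoulli variables $\xi,\xi'$ with means $t,\theta(t)$ solve $\xi'\eqd\prod_{i\le K}(1-\xi_i)$ and $\xi\eqd\prod_{i\le K}(1-\xi'_i)$. Couple them with copies $h,h'$ of $h(x)$, so that the pairs $(h,\xi)$ and $(h',\xi')$ solve these equations jointly with (\ref{eq:h}). Take $K,K'\sim\rho$ and copies $(h_i,\xi_i)_{i\ge1}$, $(h'_i,\xi'_i)_{i\ge1}$, all independent, and define
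\[h_0':=\frac1{x+\sum_{i=1}^Kh_i}\,,\qquad\xi_0':=\prod_{i=1}^K(1-\xi_i)\,.\]
Define $(h_0,\xi_0)$ in the same way from the $K'$ primed inputs. Then $(h_i,\xi_i)_{i\ge0}$ are i.i.d. and independent of $K$, the same holds for the primed variables, and
\[q=\omega(h_0h_0')=\frac{h_0}{x+\sum_{i=0}^Kh_i}=\frac{h'_0}{x+\sum_{i=0}^{K'}h'_i}\,.\]
Consider the events $B:=\{\sum_{i=0}^K\xi_i\ge2\}$ and $B':=\{\sum_{i=0}^{K'}\xi'_i\ge1\}$. If $B'$ fails, then $\xi_0=1$ and $\xi'_0=0$, so $B$ holds. By exchangeability,
\begin{gather*}
\Po\,\E[q;B]\le\Po\,\E\Big[\frac{\1_B}{K+1}\Big]=1-\phi(1-t)-\Po\,t\,\theta(t)\,,\\
\Po\,\E[q;B']\le\Po\,\E\Big[\frac{\1_{B'}}{K'+1}\Big]=1-\phi(1-\theta(t))\,.
\end{gather*}
The two bounds add up to $1-F(t)=1-\varepsilon(0)$. As $B\cup B'$ is certain,
\begin{equation}\label{eq:tight}
\Po\,\E[q;\,B\cap B']\le\varepsilon(x)-\varepsilon(0)\xrightarrow[x\to0]{}0\,.
\end{equation}

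Suppose $t>a$ and $\theta(t)>a'$. Then there are $A,\kappa>0$ such that, for $x=x_m$ and $m$ large,
\[\Prob(\xi=1,\ h\le A\tau_m)\ge\kappa\,,\qquad\Prob(\xi'=1,\ h'\le A/\tau_m)\ge\kappa\,.\]
With probability at least $\rho_d^2\kappa^{2d}$ we have $K=K'=d$ and all inputs of index $1,\dots,d$ are of these two kinds. In that case $B\cap B'$ holds. Also $h_0h_0'\ge(1+dA)^{-2}$, because $x_m\le\min(\tau_m,1/\tau_m)$. This contradicts (\ref{eq:tight}).
\end{proof}

\begin{proof}[Proof of theorem \ref{thm:tree}]
By (\ref{eq:mono}), $\tau_m=x_m$ is a scale, with $\gamma=X'(0)$, $\gamma'=X(0)$ and $a'=0$. By lemma \ref{lem:scale1}, $t_+:=\Prob(X'(0)=\infty)$ belongs to $\Lambda$, and $t_-:=\Prob(X(0)>0)=\theta(t_+)$.

By lemma \ref{lem:scale2}, a point $t>t_+$ of $\Lambda$ would satisfy $\theta(t)=0$, hence $t=1$. This would give $\E[Y(0)]=F(1)=P_0$, which forces $X'(0)=\infty$ a.s., that is $t_+=1$, a contradiction. Therefore $t_+=\max\Lambda$ and $t_-=\min\Lambda$.

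By lemmata \ref{lem:legendre}, \ref{lem:bethe} and (\ref{eq:mono}), it remains to find the limit as $x\to0$ of
\[\E[\psi(h_1h_2)]=\int_0^1\chi_x(u)\,\dd u\,,\qquad\chi_x(u):=\int_0^1\psi\big(Q_x(u)Q_x(v)\big)\,\dd v\,.\]
For almost every $u<t_-$, the product $xQ_x(u)$ tends to a finite positive quantile of $X(0)$, while $Q_x(v)/x$ tends to the quantile of $X'(0)$. So the interval $(0,t_-)$ contributes $\Psi(X(0),X'(0))$ in the limit. Exchanging the roles of the two factors, $(t_+,1)$ contributes the same amount.

Now fix $u\in(t_-,t_+)$ and any sequence $x_m\to0$, and put $\tau_m:=Q_{x_m}(u)$. Then $x_m\tau_m\to0$ and $x_m/\tau_m\to0$. Along a subsequence both $\tau_m$ and $1/\tau_m$ are scales, and by (\ref{eq:rescaled}) the limit $(\gamma,\gamma')$ solves (\ref{eq:pair}). Lemma \ref{lem:scale1}, applied to both scales, gives $a,b\in\Lambda$, $b'=\theta(a)$ and $a'=\theta(b)$. Since $\theta$ is strictly decreasing, lemma \ref{lem:scale2} gives $(a,b)\cap\Lambda=\emptyset$. By the choice of $\tau_m$ we have $a\le u\le b$.
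\begin{itemize}
\item If $u$ lies in a gap $I$, then $(a,b)=I$, which proves the existence statement. Along the subsequence $\int_I\chi_{x_m}\to\Psi(\gamma,\gamma')$. By lemma \ref{lem:unique} this value does not depend on the subsequence. Hence $\int_I\chi_x\to\Psi(\gamma_I,\gamma_I')$.
\item If $u\in\Lambda$ is not an endpoint of a gap, then $a=b$ and so $a'=b'$. Thus $\gamma'\in\{0,\infty\}$ a.s., and along the subsequence $\chi_{x_m}(u)\to\E[\psi(\gamma')]=0$. Hence $\chi_x(u)\to0$.
\end{itemize}
The endpoints of gaps are countably many and $\psi$ is bounded, so (\ref{eq:s0}) follows by dominated convergence.
\end{proof}

\section{The model on mesoscopically tree-like graphs}

\begin{df}\label{df:meso}
The sequence $(G_n)$ is \emph{mesoscopically tree-like} if $|E_n|=O(n)$ and for every $\eta>0$ there is $\delta>0$ with the following property. For all large $n$, every subgraph of $G_n$ whose components have at most $\delta n$ vertices can be turned into a forest by deleting at most $\eta n$ vertices.
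\end{df}

\begin{rk}\label{rk:cycles}
For fixed $\ell$, a maximal family of vertex-disjoint cycles of length $\le\ell$ has then $o(n)$ members. So there is a set of $o(n)$ vertices which meets every cycle of length $\le\ell$.
\end{rk}

\begin{thm}\label{thm:main}
Let $(G_n)$ be a sequence of finite graphs which:
\begin{itemize}
\item[i.] converges locally to a random tree;
\item[ii.] is mesoscopically tree-like.
\end{itemize}
Then $\varepsilon_{G_n}\to\varepsilon$ and $s_{G_n}\to s$ uniformly on $[0,\infty)$. In particular
\[\frac1n\log m_{\nu(G_n)}(G_n)\ \xrightarrow[n\to\infty]{}\ s(0)=\lim_{x\to0}\big(p(x)-\varepsilon(x)\log x\big)\,.\]
More generally, if $0\le k_n\le\nu(G_n)$ and $k_n/n\to\alpha$, then $n^{-1}\log m_{k_n}(G_n)\to\Sigma(\alpha)$.
\end{thm}

The theorem rests on the following proposition, which does not need local convergence.

\begin{prop}\label{prop:compare}
If $(G_n)$ is mesoscopically tree-like, $0\le k_n\le\nu(G_n)$ and $k_n=o(n)$, then
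\[m_{\nu(G_n)-k_n}(G_n)=e^{o(n)}\,m_{\nu(G_n)}(G_n)\,.\]
\end{prop}

We first set up some notation and prove a lemma. Let $M$ be a matching of size $\nu(G)-k$ in a graph $G$. Let $N$ be a \emph{nearest} maximum matching, that is, one which maximises $|M\cap N|$. Then the symmetric difference $M\triangle N$ consists of exactly $k$ disjoint paths, each beginning and ending with an edge of $N$. Indeed, switching $N$ along a component of any other kind would make $N$ larger or nearer to $M$.

Let $V(N)$ be the set of vertices covered by $N$. Denote by $\bar v$ the partner of $v$ in $N$, and put $\overline W:=\{\bar w:w\in W\}$. Define a digraph $D$ on $V(N)$ as follows: every edge $uv\notin N$ of $G[V(N)]$ gives the two arcs
\[u\to\bar v\qquad\text{and}\qquad v\to\bar u\,.\]
The arc $u\to\bar v$ stands for the alternating walk $u,v,\bar v$. Note that $D$ does not depend on $M$.

Call an arc \emph{red} if it comes from an edge of $M$, and \emph{black} otherwise. Let $R$ be the vertex set of $M\triangle N$, so that $\overline R=R$. A path $v_0v_1\dots v_{2j+1}$ of $M\triangle N$ gives the red paths $v_1\to v_3\to\dots\to v_{2j+1}$ and $v_{2j}\to\dots\to v_2\to v_0$. Thus the red arcs form $2k$ disjoint directed paths, possibly trivial, which partition $R$.

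A digraph with vertex set $W$ is a \emph{$\kappa$-expander} if for every $A\subseteq W$ at least $\kappa\min(|A|,|W\smallsetminus A|)$ arcs go from $A$ to $W\smallsetminus A$. A \emph{flow} is a non-negative function on the arcs. A \emph{circulation} is a flow with zero net outflow at every vertex.

\begin{lem}\label{lem:gain}
Let $0<\beta\le1$ and let $D[W]$ be a $\kappa$-expander. Suppose that $G[W\cup\overline W]$ has maximum degree at most $d$ and no cycle of length $\le10d/(\beta\kappa)$. If $f$ is a circulation on $D[W]$ with $\beta\le f\le2$ on every arc of $D[W]$, then
\[f(\text{red arcs})\le f(\text{black arcs})\,.\]
\end{lem}

\begin{proof}
Extend $f$ by zero to $D$, and let $f^+(u)$ be the flow out of $u$. On the edges of $G[V(N)]$ define
\[g(uv):=f(u\to\bar v)+f(v\to\bar u)\quad(uv\notin N)\,,\qquad g(u\bar u):=f^+(u)+f^+(\bar u)\,.\]
For a small $t>0$ let $y:=1-tg$ on $N$ and $y:=tg$ off $N$. Then $y\ge0$, and $y$ sums to $1$ at every vertex because $f$ is a circulation.

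By Edmonds' theorem \cite{E}, such a $y$ is a convex combination of perfect matchings of $G[V(N)]$ provided that $y(\partial B)\ge1$ for every set $B\subseteq V(N)$ of odd size. Here $\partial B$ is the set of edges of $G[V(N)]$ with exactly one end in $B$. The number $|N\cap\partial B|$ is odd. If it is at least $3$, the condition holds for small $t$. If $N\cap\partial B$ is a single edge $e$, the condition reads
\begin{equation}\label{eq:cut}
g(e)\le g(\partial B\smallsetminus e)\,.
\end{equation}

Suppose that (\ref{eq:cut}) fails, so that $g(\partial B\smallsetminus e)<g(e)\le4d$. An arc $u\to\bar v$ of $D[W]$ which leaves $B$ satisfies either $uv\in\partial B\smallsetminus e$ or $v\bar v=e$. There are at most $4d/\beta$ arcs of the first kind and at most $d$ of the second. By expansion, replacing $B$ with its complement if necessary,
\[|W\cap B|\le5d/(\beta\kappa)\,.\]
Write $f$ as a positive combination of simple directed cycles. A cycle $u_1\to u_2\to\cdots$ gives the closed alternating walk $u_1,\bar u_2,u_2,\bar u_3,\dots$ in $G[W\cup\overline W]$. The value of $g$ on an edge is the weighted number of times these walks traverse it.

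Consider a stretch of such a walk inside $B$, between two consecutive crossings of $\partial B$. Every second vertex of the stretch is one of the $u_i$, and these are distinct elements of $W\cap B$. So the stretch has length at most $2|W\cap B|\le10d/(\beta\kappa)$. If it were both entered and left through $e$, it would be a non-backtracking walk of positive length which returns to its starting point. It would then contain a cycle, contrary to the hypothesis. So each stretch has at most one of its two crossings on $e$. Every crossing belongs to exactly one stretch, and summing gives (\ref{eq:cut}), a contradiction.

Hence $y$ is a convex combination of maximum matchings of $G$, and the choice of $N$ gives $y(M)\le|M\cap N|$. This means $g(M\smallsetminus N)\le g(M\cap N)$. The left side is the flow on the red arcs. The right side is $\sum_{u\notin R}f^+(u)$, and every arc leaving a vertex outside $R$ is black.
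\end{proof}

\begin{proof}[Proof of proposition \ref{prop:compare}]
We drop the index $n$, and fix $C\ge1$ with $|E|\le Cn$. Removing $k$ edges from a maximum matching shows that $m_\nu\le\binom{|E|}km_{\nu-k}=e^{o(n)}m_{\nu-k}$.

For the converse fix $\eta\in(0,1/22)$. We shall prove that for large $n$ every maximum matching $N$ admits a forest $\Phi\subseteq G$ such that
\begin{equation}\label{eq:forest}
|(M\triangle N)\smallsetminus E(\Phi)|\le22\,\eta n
\end{equation}
for \emph{all} matchings $M$ of size $\nu-k$ to which $N$ is nearest.

This is enough. A set of edges is determined by its edges outside $\Phi$ together with its vertices of odd degree, since a non-empty set of edges of a forest has a vertex of odd degree. The set $M\triangle N$ has $2k$ vertices of odd degree. Therefore
\[\frac{m_{\nu-k}}{m_\nu}\le\binom n{2k}\sum_{j\le22\eta n}\binom{|E|}j\le e^{o(n)}\Big(\frac{eC}{22\eta}\Big)^{22\eta n},\]
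and we may let $\eta\to0$.

\smallskip\noindent\emph{Step 1: two partitions which depend only on $N$.}
Choose $\delta\le1/2$ such that the property in definition \ref{df:meso} holds for $\eta$ and $2\delta$. Define in turn the constants
\begin{gather*}
\zeta:=\eta\delta\,,\qquad\kappa_1:=\zeta\delta\,,\qquad L:=\Big\lceil\frac{2C}{\zeta\kappa_1}\Big\rceil\,,\qquad\kappa_0:=\frac{\kappa_1}{4L}\,,\\
d:=\Big\lceil\frac{32\,CL}\zeta\Big\rceil\,,\qquad\beta:=\frac\zeta{2C(1+d/\kappa_0)}\,,\qquad\ell:=\frac{10\,d}{\beta\kappa_0}\,.
\end{gather*}
By remark \ref{rk:cycles}, fix a set of $o(n)$ vertices which meets all cycles of length $\le\ell$. Let $J$ consist of those $v\in V(N)$ such that $v$ or $\bar v$ belongs to this set or has degree greater than $d$. Then $\overline J=J$ and $|J|\le4Cn/d+o(n)$. So for large $n$, uniformly in $N$,
\[2k+|J|\le\frac{\zeta n}{4L}\,.\]
Call a set \emph{large} if it has more than $\delta n$ vertices. Given an ordered partition, call an arc \emph{backward} if it goes from a later part to an earlier one. Lemma \ref{lem:partition} of the Appendix, applied to $D-J$, gives ordered partitions $\Pi_0,\Pi_1$ of $V(N)\smallsetminus J$ such that:
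\begin{itemize}
\item $\Pi_j$ has at most $\kappa_jn/\delta$ backward arcs, and its large parts induce $\kappa_j$-expanders;
\item $\Pi_1$ has at most $3/\delta$ parts, and each of its large parts lies in a large part of $\Pi_0$.
\end{itemize}

Now let $M$ be any matching of size $\nu-k$ to which $N$ is nearest. Delete from the red paths the vertices of $J$ and the arcs which are backward for $\Pi_j$. Call the remaining subpaths \emph{$j$-pieces}. Their number is at most $2k+|J|+\kappa_jn/\delta$, so that
\begin{equation}\label{eq:pieces}
\#\{0\text{-pieces}\}\le\frac{\zeta n}{2L}\,,\qquad\#\{1\text{-pieces}\}\le2\zeta n\,.
\end{equation}
A $j$-piece never returns to a part of $\Pi_j$ that it has left.

\smallskip\noindent\emph{Step 2: every large part $U$ of $\Pi_1$ satisfies $|R\cap U|\le3\zeta n$.}
Let $W\supseteq U$ be the large part of $\Pi_0$ which contains $U$. We build three flows on $D[W]$.

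Consider a $0$-piece, and let $u_1,\dots,u_r$ be its vertices in $U$, in order. If $r\ge2L$, then for each $i=1,\dots,L$ send an amount $1/L$ along the piece from $u_i$ to $u_{r+1-i}$. These subpaths stay in $W$. Summing over the $0$-pieces gives a flow $f_1\le1$ carried by red arcs. Each piece contributes at least $r-2L$ to its total, so by (\ref{eq:pieces})
\[f_1(\text{red arcs})\ge|R\cap U|-\zeta n\,.\]

The net outflow of $f_1$ vanishes outside $U$ and is at most $1/L$ in absolute value. By lemma \ref{lem:flow} it is cancelled by a flow $f_2$ on $D[U]$ with $f_2\le1/(L\kappa_1)\le\zeta/(2C)$.

The constant flow $\beta$ on $D[W]$ has net outflow at most $\beta d$ in absolute value. Correcting it by lemma \ref{lem:flow} gives a circulation $f_3$ on $D[W]$ with $\beta\le f_3\le\beta(1+d/\kappa_0)=\zeta/(2C)$.

The sum $f:=f_1+f_2+f_3$ is a circulation on $D[W]$ with $\beta\le f\le2$. The set $W\cup\overline W$ avoids $J$, so lemma \ref{lem:gain} applies with $\kappa=\kappa_0$. Since $D$ has at most $2Cn$ arcs,
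\[|R\cap U|-\zeta n\le f(\text{red arcs})\le f(\text{black arcs})\le2Cn\cdot\frac\zeta C=2\zeta n\,.\]

\smallskip\noindent\emph{Step 3: the forest.}
Let $\pi(v)$ be the part of $\Pi_1$ which contains $v$. Consider the vertices $v\in V(N)\smallsetminus J$ for which neither $\pi(v)$ nor $\pi(\bar v)$ is large. Let $H$ be the subgraph of $G$ on these vertices formed by the edges $uv$ with
\[\{\pi(u),\pi(\bar u)\}=\{\pi(v),\pi(\bar v)\}\,.\]
The components of $H$ have at most $2\delta n$ vertices. Hence $\Phi:=H-J'$ is a forest for some set $J'$ with $|J'|\le\eta n$. It is chosen without reference to $M$.

To check (\ref{eq:forest}), call $v\in R$ \emph{bad} if it is not a vertex of $\Phi$. A bad vertex lies in $J\cup J'$, or it or its partner lies in a large part of $\Pi_1$. There are fewer than $1/\delta$ large parts, so by step 2 they contain at most $3\eta n$ vertices of $R$. Thus there are at most $\eta n+\eta n+6\eta n$ bad vertices, and they meet at most $16\eta n$ edges of $M\triangle N$.

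Take an edge $uv$ of $M\triangle N$ with no bad end. If $uv\in N$, it belongs to $\Phi$. If $uv\in M$, it belongs to $\Phi$ unless one of the red arcs $u\to\bar v$, $v\to\bar u$ joins two different parts of $\Pi_1$. At most $\zeta n$ such arcs are backward, and each $1$-piece contains at most $3/\delta-1$ of the others. By (\ref{eq:pieces}) their total number is at most $(3/\delta)\,2\zeta n=6\eta n$. This proves (\ref{eq:forest}).
\end{proof}

\begin{proof}[Proof of theorem \ref{thm:main}]
We start from the last statement. By lemma \ref{lem:legendre} only $\alpha=\alpha_*$ has to be considered. If $\alpha_*=0$, then $m_{k_n}\le\binom{|E_n|}{k_n}=e^{o(n)}$ and $\Sigma(0)=0$. If $\alpha_*>0$, then lemma \ref{lem:legendre} and a diagonal argument give \emph{some} sequence $k'_n\le\nu(G_n)$ with
\[k'_n/n\to\alpha_*\,,\qquad n^{-1}\log m_{k'_n}(G_n)\to\Sigma(\alpha_*)\,.\]
Both $\nu(G_n)-k'_n$ and $\nu(G_n)-k_n$ are $o(n)$. By proposition \ref{prop:compare} the numbers $m_{k'_n}$, $m_{\nu(G_n)}$ and $m_{k_n}$ agree up to factors $e^{o(n)}$. This proves the last statement, and in particular $s_{G_n}(0)\to\Sigma(\alpha_*)=s(0)$.

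Together with proposition \ref{prop:known}, this gives pointwise convergence of $\varepsilon_{G_n}$ and $s_{G_n}$ on $[0,\infty]$, their values at $\infty$ being $1$ and $0$. The limits are continuous. The function $\varepsilon_G$ is monotone, and $s_G$ is monotone on $[0,1]$ and on $[1,\infty]$, because $s_G'=-\varepsilon_G'\log x$. Hence the convergence is uniform.
\end{proof}

\section{Random graphs and examples}

\begin{cor}\label{cor:random}
Let $G_n$ be one of the following:
\begin{itemize}
\item[a.] the Erd\H{o}s-R\'enyi graph with edge probability $c/n$, where $c>0$ and $P=\mathrm{Poisson}(c)$;
\item[b.] a uniform simple graph with prescribed (realisable) degrees, whose empirical law converges to $P$ and whose average converges to $\Po\in(0,\infty)$.
\end{itemize}
Then almost surely the conclusions of theorem \ref{thm:main} hold, with limiting tree $\T(P,\rho)$. The entropy $s(x)$ is given by lemma \ref{lem:bethe} for $x>0$. If $P$ charges some degree $\ge3$, then $s(0)$ is given by (\ref{eq:s0}).
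\end{cor}

\begin{proof}
In case \emph{a}, almost sure local convergence and $|E_n|=O(n)$ are classical, see \cite{DM}. In case \emph{b}, $G_n$ is the configuration multigraph conditioned to be simple. Under our assumptions Bollob\'as and Riordan \cite{BR} prove two facts about this multigraph. The frequency of each rooted ball deviates by a fixed amount from its probability in $\T(P,\rho)$ only with exponentially small probability. And the multigraph is simple with probability $e^{-o(n)}$. So exponential bounds pass to $G_n$, and local convergence holds almost surely.

We verify definition \ref{df:meso} along the lines of \cite{JT}. Fix $\eta>0$, and $d$ with $\sum_{k>d}P_k<\eta$. Take a set of $r\le\delta n$ vertices, all of degree $\le d$ in case \emph{b}. For small $\delta$ and large $n$, the probability that it spans at least $j$ edges is at most $(Ar^2/n)^j/j!$, with a constant $A\ge1$ independent of $\delta$. This is clear in case \emph{a}. In the configuration model there are at most $(d^2r^2/2)^j/j!$ choices of $j$ disjoint pairs of half-edges in the set, and each choice is present with probability at most $(\Po n/2)^{-j}$.

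Take $j=r+\lceil\eta\delta n\rceil$. The expected number of such sets of size $r$ which span at least $j$ edges is at most
\[\Big(\frac{en}r\Big)^r\Big(\frac{eAr}n\Big)^j\le\big[e^2A\,(eA\delta)^\eta\big]^{\delta n}.\]
This is exponentially small if $\delta$ is small enough. So almost surely, for large $n$, every set of $r\le\delta n$ vertices of degree $\le d$ spans at most $r+\eta\delta n$ edges.

Now take a subgraph whose components have at most $\delta n$ vertices. Delete the vertices which have degree $>d$ in $G_n$ or lie on a cycle of length $\le1/\eta$. By local convergence these are at most $2\eta n$ for large $n$. At most $\eta n$ of the remaining components contain a cycle. Group these components into at most $3/\delta$ sets of at most $\delta n$ vertices. Their edges exceed their vertices by at most $3\eta n$, so at most $4\eta n$ edges lie outside a spanning forest. Delete one end of each of these edges. A forest remains, and at most $6\eta n$ vertices have been deleted. Letting $\eta$ run through a sequence tending to $0$ completes the proof.
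\end{proof}

\begin{rk}
Definition \ref{df:meso} is inherited by spanning subgraphs. So theorem \ref{thm:main} also applies to every locally convergent sequence of spanning subgraphs of the graphs above, however they are chosen. Sparse stochastic block models and sparse random bipartite graphs are examples. It applies to forests as well, which recovers the convergence of the entropy in \cite{M}.
\end{rk}

\begin{ex}[Erd\H{o}s-R\'enyi]
Here $\theta(t)=e^{-ct}$ and $Y(0)\eqd X(0)$. The map $\theta\circ\theta$ has one fixed point for $c\le e$. For $c>e$ it has three, and the middle one is repelling (see \cite{KS,ZM}). For every $P$,
\begin{equation}\label{eq:Fprime}
F'(t)=\phi''(1-t)\,\big(\theta(\theta(t))-t\big)\,,
\end{equation}
so the middle fixed point is a strict local minimum of $F$, and $\Lambda=\{t_-,t_+\}$.

For $c>e$ there is exactly one gap, and $(\gamma',\gamma)$ solves (\ref{eq:pair}) for it whenever $(\gamma,\gamma')$ does. By uniqueness, exactly one rescaling gives $\gamma$ and $\gamma'$ the same law. Conditioning on $(0,\infty)$ then turns (\ref{eq:pair}) into (\ref{eq:ER2}), and (\ref{eq:s0}) into (\ref{eq:ER}).
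\end{ex}

\begin{ex}[A continuum of scales]
Let $0<\lambda<1$, $P_0=P_1=0$ and $P_k\propto\lambda^k/k$ for $k\ge2$. Then
\[\theta(t)=\frac{(1-\lambda)(1-t)}{1-\lambda+\lambda t}\]
is an involution. By (\ref{eq:Fprime}), $F\equiv0$ and $\Lambda=[0,1]$. There are no gaps and $X(0)=Y(0)=0$, so $s(0)=0$. These random graphs have almost perfect matchings, and their average degree is as large as we like when $\lambda$ is close to $1$. Yet they have only $e^{o(n)}$ maximum matchings.
\end{ex}

\begin{ex}[Local convergence is not enough]\label{ex:layers}
Let $B_j$ be $3$-regular bipartite graphs whose girth tends to infinity, and let $N_j$ be a perfect matching of $B_j$. Take $V(B_j)\times\{1,\dots,j\}$ as vertex set. Consider an edge $uv$ of $B_j$, with $u$ on the left side. If $uv\in N_j$, join $(u,i)$ to $(v,i)$ for all $i$. Otherwise join $(u,i)$ to $(v,i-1)$ for all $i\ge2$.

The resulting graph has girth at least that of $B_j$, and all vertices outside the first and last layers have degree $3$. So these graphs have bounded degree and converge locally to the $3$-regular tree; they satisfy all the hypotheses of \cite{AC}. On this tree $h(x)\to1/\sqrt2$, and lemma \ref{lem:bethe} gives $s(0)=\frac12\log\frac43>0$. On the other hand, the left vertices of the first layer are leaves. By induction on the layers each graph has exactly one perfect matching, so its entropy at $x=0$ is $0$.
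\end{ex}

\section*{Appendix: flows and cuts in directed expanders}
Both lemmata use standard techniques; see \cite{BGS} for directed expander decompositions. We prove the forms that we need.

\begin{lem}\label{lem:flow}
Consider a $\kappa$-expander with vertex set $W$, and let $\sigma:W\to[-r,r]$ have sum zero. Then there is a flow $f\le r/\kappa$ with net outflow $\sigma$.
\end{lem}

\begin{proof}
By Gale's theorem \cite{G}, such a flow exists if for every $A\subseteq W$ the sum $\sigma(A)$ is at most the total capacity of the arcs leaving $A$. With capacity $r/\kappa$ on each arc this holds, since $\sigma(A)=-\sigma(W\smallsetminus A)\le r\min(|A|,|W\smallsetminus A|)$.
\end{proof}

\begin{lem}\label{lem:partition}
Let $0<\delta\le1/2$ and $0<\kappa_0\le\kappa_1$. Consider a digraph with at most $n$ vertices, and call a set large if it has more than $\delta n$ vertices. There are ordered partitions $\Pi_0,\Pi_1$ of the vertex set such that:
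\begin{itemize}
\item[i.] for $j=0,1$, $\Pi_j$ has at most $\kappa_jn/\delta$ backward arcs, and its large parts induce $\kappa_j$-expanders;
\item[ii.] $\Pi_1$ has at most $3/\delta$ parts, and each of its large parts lies in a large part of $\Pi_0$.
\end{itemize}
\end{lem}

\begin{proof}
Start from a single part. Suppose that a large part $W$ has a subset $A$ which sends fewer than $\kappa_0\min(|A|,|W\smallsetminus A|)$ arcs to $W\smallsetminus A$. Replace $W$ by $W\smallsetminus A$ followed by $A$, and charge the new backward arcs evenly to the vertices of the smaller side. Repeat while possible, and call the result $\Pi_0$. Then continue in the same way with $\kappa_1$ in place of $\kappa_0$.

Each time a vertex is charged, its part is large and is at least halved. So a vertex is charged at most $1+\log_2(1/\delta)\le1/\delta$ times, which gives the bounds in \emph{i}.

Finally merge two consecutive parts whenever their union is not large, and call the result $\Pi_1$. Merging creates no backward arcs and does not affect the large parts. Any two consecutive parts of $\Pi_1$ have together more than $\delta n$ vertices, so there are at most $2/\delta+1\le3/\delta$ parts.
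\end{proof}

\end{document}
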